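\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\mcC}{\mathcal{C}}

\title{A Short Proof of $O(1)$ Steiner Point Removal in Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Steiner point removal (SPR) problem asks for a minor of a weighted graph whose vertices are a prescribed set of terminals and whose distances approximate the original ones. Hershkowitz and Li proved that constant distortion is achievable in series-parallel graphs, and Chang et al.\ extended this to all graphs excluding a fixed minor. Both proofs build a structural decomposition, derive a partition from it, and then stitch together such partitions across all distance scales.

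We give a short, self-contained proof of the theorem of Hershkowitz and Li, including its deterministic polynomial running time. A change of edge weights reduces the problem to finding one partition at one scale. We find that partition by greedy ball growing in which every ball grows twice. The only outside fact we use is that a series-parallel graph has a vertex of degree at most two.
\end{abstract}

\section{Introduction}

Often only a few vertices of a large network matter, and one would like to discard the others while keeping both the distances and the shape of the network. Steiner point removal (SPR) makes this precise. Its input is a graph $G=(V,E,w)$ with positive edge weights and a set $V'\subseteq V$ of terminals. An \emph{$\alpha$-SPR solution} is a weighted graph $G'=(V',E',w')$ such that:
\begin{enumerate}
    \item $G'$ is a minor of $G$;
    \item $d_G(s,t)\le d_{G'}(s,t)\le \alpha\cdot d_G(s,t)$ for all terminals $s$ and $t$.
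\end{enumerate}

Gupta \cite{Gup01} achieved distortion $\alpha=8$ in trees, which Chan et al.\ \cite{CXKR06} showed to be optimal. Basu and Gupta \cite{BG08} obtained constant distortion in outerplanar graphs, and Hershkowitz and Li \cite{HL22} did so in series-parallel graphs. Chang, Conroy, Le, Milenkovi\'c, Solomon and Than then settled planar graphs \cite{CCL23b} and $K_r$-minor-free graphs for every fixed $r$ \cite{CCL24}.

Every proof we know of that covers series-parallel graphs has two substantial halves. One half constructs a low-diameter partition. It uses hammock decompositions and perturbed Klein--Plotkin--Rao chops in \cite{HL22}, grid-tree hierarchies in \cite{CCL23a,CCL23b}, and buffered cop decompositions in \cite{CCL24}. The other half is Filtser's reduction \cite{Fil20} or an adaptation of it. This reduction partitions the unassigned vertices afresh at each distance scale, and its analysis follows a path through the partitions of consecutive scales.

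\subsection{Our Contributions}

We replace each half by an argument of about a page. The result is the main theorem of \cite{HL22} with an explicit constant, which we have not tried to optimize.

\begin{theorem}\label{thm:main}
For every weighted series-parallel graph $G=(V,E,w)$ and every $V'\subseteq V$ there is a weighted minor $G'=(V',E',w')$ of $G$ with
\[
d_G(s,t)\le d_{G'}(s,t)\le 4970\cdot d_G(s,t)\qquad\text{for all } s,t\in V'.
\]
A deterministic algorithm finds $G'$ in polynomial time.
\end{theorem}

Two ideas account for the savings. First, we divide the weight of each edge by its distance to the terminals. A single partition of the reweighted graph then has the right scale everywhere, and a single Voronoi diagram of its clusters yields the minor. This step works in any graph. Second, we let each cluster of a greedy ball-growing process grow in two consecutive rounds. In a series-parallel graph this rule alone produces the partition we need, so there is no structural decomposition to build.

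The proof bypasses scattering partitions. It therefore does not reprove the intermediate result of \cite{HL22} that series-parallel graphs have them.

\section{Related Work}

\subsection{SPR and Related Problems}

For general graphs with $k$ terminals, distortion $O(\log k)$ is achievable \cite{Fil18}. Chandrasekaran et al.\ \cite{CCCZ26}, sharpening a bound of Chen and Tan \cite{CT24}, showed that $\Omega(\sqrt{\log k})$ is necessary. Englert et al.\ \cite{EGK14} obtained constant \emph{expected} distortion in graphs excluding a fixed minor.

The closest predecessors of our reduction are those of Filtser \cite{Fil20} and Chang et al.\ \cite{CCL23b,CCL24}. Like them and \cite{EGK14}, we cluster each vertex at a scale proportional to its distance from the terminals. The greedy subdivision of a shortest path in Lemma~\ref{lem:dist} also comes from \cite{Fil20,CCL23b}. Our change of weights is a discrete form of the quasihyperbolic metric of Gehring and Palka \cite{GP76}, and the estimate in Lemma~\ref{lem:rescale}(a) is the discrete form of their basic inequality. The edge weights of Definition~\ref{dfn:H} appear in Mehlhorn's Steiner tree algorithm \cite{Meh88}.

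\subsection{Ball Growing in Graphs of Bounded Treewidth}

Growing balls from the top of a tree decomposition is an established technique \cite{AGG14,FIK23}. Chang et al.\ \cite[Section~6]{CCL23a} use it to build shortcut partitions for bounded treewidth. They preprocess the graph, grow overlapping clusters in several recursive rounds, and then make the clusters disjoint. Enlarging an existing cluster to create a buffer is the central idea of the buffered cop decomposition \cite{CCL24}, where enlargement is triggered recursively when a cluster is cut off from part of the graph. Our rule is a stripped-down version of that idea which runs on a fixed schedule.

\section{Preliminaries}

\subsection{An Ordering of Series-Parallel Graphs}

As in \cite{HL22}, a graph is \emph{series-parallel} if it has no $K_4$ minor. By a theorem of Dirac \cite{Dir52}, every non-empty simple graph with no $K_4$ minor has a vertex of degree at most two. We use this through the standard elimination ordering below. A \emph{neighbor} of a vertex set $W$ is a vertex outside $W$ with an edge into $W$.

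\begin{lemma}\label{lem:order}
The vertices of a series-parallel graph $G$ can be ordered, in polynomial time, so that every non-empty connected vertex set $W$ has at most two neighbors that precede all of $W$.
\end{lemma}
\begin{proof}
Take a vertex $z$ of degree at most two. Form $G^-$ by deleting $z$ and, if $z$ had two neighbors, making them adjacent. Since $G^-$ is a minor of $G$, we may order it by induction. Put $z$ last.

The claim is clear for $W=\{z\}$. For any other $W$, the set $W\setminus\{z\}$ is connected in $G^-$, and each neighbor of $W$ in $G$ other than $z$ is a neighbor of $W\setminus\{z\}$ in $G^-$. As $z$ precedes no vertex, the claim for $W$ follows from the claim for $W\setminus\{z\}$ in $G^-$.
\end{proof}

\subsection{Hop Partitions}

Let $\mcC$ be a partition of $V$ into \emph{clusters} and let $P$ be a path. We write $P/\mcC$ for the unweighted graph whose vertices are the clusters meeting $P$, two of them being adjacent if an edge of $P$ joins them. The following is a variant of the shortcut partitions of Chang et al.\ \cite{CCL23a,CCL24}.

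\begin{definition}[Hop Partition]\label{dfn:hop}
Let $\mcC$ be a partition of the vertices of a weighted graph $G$ in which each cluster contains a designated center. Let $c(v)$ be the center of the cluster of $v$. We call $\mcC$ a $(\tau,\Delta)$-hop partition if:
\begin{enumerate}
    \item \textbf{Connected:} every cluster induces a connected subgraph;
    \item \textbf{Low Radius:} $d_G(v,c(v))\le 2\Delta$ for every vertex $v$;
    \item \textbf{Few Hops:} $P/\mcC$ has diameter at most $\tau$ for every path $P$ of length at most $\Delta$.
\end{enumerate}
\end{definition}

A short path may meet many clusters. We ask only that a few of them suffice to get from one to another.

\section{Intuition and Overview of Techniques}

The two halves of the proof are the following statements.

\begin{theorem}\label{thm:reduction}
Let $G$ be a weighted graph with terminals $V'$. Suppose that $G-V'$ has a $(\tau,1/3)$-hop partition under every choice of positive edge weights, and let $\beta=10(\tau+1)$. Then $G$ has a $\beta(\beta+1)$-SPR solution. Finding it takes one such partition and deterministic polynomial time.
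\end{theorem}

\begin{theorem}\label{thm:partition}
For every $\Delta>0$, every weighted series-parallel graph has a $(6,\Delta)$-hop partition, and one can be found in deterministic polynomial time.
\end{theorem}

If $G$ is series-parallel then so is $G-V'$. Hence these two theorems give Theorem~\ref{thm:main}, with $\beta=70$ and distortion $70\cdot 71=4970$.

\subsection{Why One Partition Suffices}

The obvious approach to SPR contracts every vertex into its nearest terminal. A well-known example defeats it: a comb whose spine is a very short path and whose $k$ teeth are unit edges ending in terminals. Each spine vertex goes to its own terminal, so traveling along the spine costs about $2k$ in the minor.

In general, passing from one cell to the next costs about the distance to the terminals, however short the edge is. We add this toll to every edge between two clusters of a hop partition. If the clusters have the right scale, a path can be rerouted to pay few tolls, and distances to terminals grow by only a constant factor. With the tolls already paid, contracting each cluster into its nearest terminal loses only another constant factor.

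\subsection{Why Balls Grow Twice}

If we carve out balls one after another, each may take a single vertex from a short path. This happens in the comb with unit balls around the tips of the teeth. Now let every ball grow by $\Delta$ in two consecutive rounds. If a ball reaches an untouched short path in its first round, the rest of the path is absorbed by the end of the next round.

The remaining danger is a succession of balls that each reach the path only in their second round. After the first of these, what is left of the path is adjacent to a finished cluster. Lemma~\ref{lem:order} will show that no other old cluster can then reach it.

\section{Notation and Conventions}

\textbf{Graphs:} Input graphs are finite and simple, and edge weights are positive. We write $w(P)$ for the length of a path $P$ and $d_G(v,A)=\min_{a\in A}d_G(v,a)$. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. Shortest paths need not be unique.

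\textbf{Shortest Path Forests:} A \emph{shortest path forest rooted at $A$} spans the vertices that can reach $A$. Each of its trees contains exactly one vertex of $A$, its root, and the tree path from any vertex to its root is a shortest path to $A$. Dijkstra's algorithm computes such a forest.

\section{Steiner Point Removal via Hop Partitions}

This section proves Theorem~\ref{thm:reduction}. We may treat the components of $G$ separately and delete those without terminals, so assume that $G$ is connected and $V'\ne\emptyset$. Let
\[
h(v):=d_G(v,V'),
\]
and note that $|h(u)-h(v)|\le d_G(u,v)$ for all $u$ and $v$.

\subsection{Rescaling by the Distance to the Terminals}

We begin with a partition whose scale near $v$ is $h(v)$.

\begin{lemma}\label{lem:rescale}
There is a partition $\mcC$ of $V$ into connected clusters with centers, in which every terminal is a cluster by itself, such that:
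\begin{enumerate}
    \item[(a)] $d_G(v,c(v))\le h(v)$ for every vertex $v$;
    \item[(b)] if a path $P$ starts at $u$ and $w(P)\le h(u)/4$, then $P/\mcC$ has diameter at most $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each edge $xy$ of $G-V'$ the weight
\[
\ell(xy):=\frac{w(xy)}{\min\{h(x),h(y)\}}.
\]
Take a $(\tau,1/3)$-hop partition of $G-V'$ under $\ell$, and add the terminals as singletons. Both claims are trivial when $v$, respectively $u$, is a terminal, so assume otherwise.

For (a), take a path $v=v_0,\dots,v_m=c(v)$ in $G-V'$ of $\ell$-length at most $2/3$. Let $a_i$ be $h(v)$ plus the $w$-length of its first $i$ edges. Then $h(v_i)\le a_i$, so
\[
a_{i+1}=a_i+w(v_iv_{i+1})\le a_i\bigl(1+\ell(v_iv_{i+1})\bigr)\le a_i\, e^{\ell(v_iv_{i+1})}.
\]
Therefore $h(v)+d_G(v,c(v))\le a_m\le e^{2/3}h(v)\le 2h(v)$.

For (b), every vertex $x$ of $P$ has $h(x)\ge 3h(u)/4>0$. Thus $P$ avoids $V'$ and $\ell(P)\le \frac{h(u)/4}{3h(u)/4}=\frac13$, so the few hops property applies to $P$.
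\end{proof}

\subsection{The Toll Graph}

Fix the partition of Lemma~\ref{lem:rescale}. We now contract its clusters and charge for moving between them.

\begin{definition}[Toll Graph]\label{dfn:H}
The toll graph $H$ is the multigraph on the cluster centers that has, for each edge $xy$ of $G$ with $c(x)\ne c(y)$, an edge between $c(x)$ and $c(y)$ of weight
\[
\hat w(xy):=h(x)+w(xy)+h(y).
\]
\end{definition}

Every terminal is a vertex of $H$. By Lemma~\ref{lem:rescale}(a), every edge of $H$ satisfies
\begin{equation}\label{eq:edge}
d_G(c(x),c(y))\le \hat w(xy),
\end{equation}
and so $d_G\le d_H$ on pairs of centers. For distances to terminals there is a converse.

\begin{lemma}\label{lem:dist}
For every vertex $u$ and terminal $t$ we have $d_H(c(u),t)\le\beta\cdot d_G(u,t)$.
\end{lemma}
\begin{proof}
Fix $t$ and use induction over the vertices $u$ in order of distance from $t$. The case $u=t$ is trivial. Otherwise let $R$ be a shortest path from $u$ to $t$. Its length is positive and at least $h(u)$, so it has a first vertex $v$ with $\delta:=d_G(u,v)>h(u)/4$.

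Lemma~\ref{lem:rescale}(b) applies to the part of $R$ strictly before $v$. Allowing one more edge to reach $v$, we can get from $c(u)$ to $c(v)$ using at most $\tau+1$ edges of $H$, each arising from an edge $xy$ of $R$ between $u$ and $v$. For such an edge, with $x$ before $y$,
\[
\hat w(xy)\le \bigl(h(u)+d_G(u,x)\bigr)+w(xy)+\bigl(h(u)+d_G(u,y)\bigr)=2h(u)+2d_G(u,y)\le 10\delta.
\]
Hence $d_H(c(u),c(v))\le\beta\delta$. By induction $d_H(c(v),t)\le\beta\,(d_G(u,t)-\delta)$. Adding the two bounds finishes the proof.
\end{proof}

\subsection{Contracting to the Nearest Terminal}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take a shortest path forest of $H$ rooted at $V'$. For $v\in V$ let $f(v)$ be the root of the tree containing $c(v)$. For each terminal $t$, the set $f^{-1}(t)$ contains $t$ and consists of connected clusters linked by the edges of a tree, so it is connected in $G$. Let $G'$ be the minor obtained by contracting each $f^{-1}(t)$ into $t$, and give each of its edges $st$ the weight $w'(st):=d_G(s,t)$. The triangle inequality gives $d_G\le d_{G'}$ on terminals.

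For the upper bound, apply Lemma~\ref{lem:dist} to a vertex $v$ and its nearest terminal in $G$. This gives
\begin{equation}\label{eq:near}
d_G(c(v),f(v))\le d_H(c(v),f(v))=d_H(c(v),V')\le\beta\, h(v).
\end{equation}
Now consider an edge of $H$, arising from $xy\in E$. The terminals $f(x)$ and $f(y)$ are equal or adjacent in $G'$. So by \eqref{eq:edge} and \eqref{eq:near},
\[
d_{G'}(f(x),f(y))\le d_G(f(x),f(y))\le \beta\,h(x)+\hat w(xy)+\beta\,h(y)\le(\beta+1)\,\hat w(xy).
\]
Since $f$ is constant on clusters and fixes the terminals, we may sum this along a shortest path of $H$ between terminals $s$ and $t$. Using Lemma~\ref{lem:dist} once more, we get
\[
d_{G'}(s,t)\le(\beta+1)\,d_H(s,t)\le\beta(\beta+1)\,d_G(s,t).
\]
Apart from the one hop partition, the construction needs only shortest path computations in $G$ and $H$. If $w$ is rational, then $\ell$ and $\hat w$ are rationals of polynomial bit length.
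\end{proof}

\section{Computing Hop Partitions for Series-Parallel Graphs}

It remains to prove Theorem~\ref{thm:partition}. Fix $\Delta>0$ and a weighted series-parallel graph $G$, not necessarily connected. Order its vertices as in Lemma~\ref{lem:order}.

\subsection{Growing Every Ball Twice}

Call a vertex \emph{free} if it is not yet in a cluster. A \emph{free component} is a component of the subgraph induced by the free vertices. Initially all vertices are free. Round $i=1,2,\dots$ has two steps.
\begin{enumerate}
    \item \textbf{Seed:} In each free component, make the first vertex the center of a new singleton cluster. These clusters are \emph{born} in round $i$.
    \item \textbf{Grow:} Let $A$ be the union of the clusters born in rounds $i-1$ and $i$, and let $U$ be the set of free vertices. Take a shortest path forest of $G[A\cup U]$ rooted at $A$. Each vertex of $U$ within distance $\Delta$ of its root in this forest joins the cluster of that root.
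\end{enumerate}

After at most $|V|$ rounds no vertex is free, and later rounds do nothing. So the resulting partition $\mcC$ is computed in deterministic polynomial time. A vertex joins a cluster together with its whole forest path, so clusters are connected at all times. A cluster grows only twice, by at most $\Delta$ each time, so $d_G(v,c(v))\le 2\Delta$. Only the few hops property is left to prove.

\subsection{Short Paths Need Few Hops}

We first check that it makes sense to speak of \emph{the oldest} cluster meeting a path.

\begin{lemma}\label{lem:oldest}
Among the clusters of $\mcC$ that meet a given path, exactly one has the earliest birth round. In particular, adjacent clusters are born in different rounds.
\end{lemma}
\begin{proof}
Let $i$ be the earliest such round. The union of the clusters meeting the path is connected, and it is entirely free at the start of round $i$. It therefore lies in one free component, and so contains only one center chosen in round $i$. For the second claim, take the path to be a single edge.
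\end{proof}

The next lemma is the only place where the ordering matters.

\begin{lemma}\label{lem:one}
Just after the seed step of round $i$, each free component is adjacent to at most one cluster born before round $i$.
\end{lemma}
\begin{proof}
Such a free component $F$ is a component of $D-s$, where $D$ is a free component at the start of the round and $s$ is the first vertex of $D$. Let $W\supseteq F$ be the component containing $F$ in the subgraph of $G$ induced by all vertices after $s$. Every neighbor of $W$ equals or precedes $s$. So by Lemma~\ref{lem:order}, $W$ has at most two neighbors.

Let $X$ be a cluster that is now adjacent to $F$. The set $X\cup D$ is connected and was entirely free at the start of the round in which $X$ was born. Hence the center of $X$ equals or precedes $s$, and so lies outside $W$. Since $X\cup W$ is connected, $X$ contains a neighbor of $W$.

Clusters are disjoint, so at most two of them are adjacent to $F$. One of these is the new cluster $\{s\}$.
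\end{proof}

\begin{lemma}\label{lem:hops}
If $P$ is a path of length at most $\Delta$, then $P/\mcC$ has diameter at most $6$.
\end{lemma}
\begin{proof}
Let $X\in\mcC$ be the oldest cluster meeting $P$, and let $Q$ be any component of $P-X$. We show that $Q/\mcC$ is a star, possibly with a single vertex. This suffices: some vertex of the star is adjacent to $X$ in $P/\mcC$, so every vertex of $P/\mcC$ is within three hops of $X$.

Let $Y\in\mcC$ be the oldest cluster meeting $Q$, and let $j$ be its birth round. Then $X$ is born before round $j$, so it has stopped growing by the end of round $j$. Consider the moment just after the seed step of round $j+1$.

We claim that $Q$ is not entirely free at this moment. Otherwise $Q$ lies in a free component $F$, and $F$ is adjacent to $X$ because $Q$ is. The coming grow step is the last one for $Y$, so $Y$ must reach $Q$ in that step, along a path of free vertices. Thus $F$ is also adjacent to $Y$, contradicting Lemma~\ref{lem:one}.

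So some vertex of $Q$ is already in a cluster. By the choice of $Y$, every cluster that now meets $Q$ was born in round $j$ or $j+1$. In the grow step of round $j+1$, the path $Q$ therefore lies in $G[A\cup U]$ and meets $A$. Its length is at most $\Delta$, so none of it remains free afterwards.

Consequently, all clusters of $\mcC$ other than $Y$ that meet $Q$ are born in round $j+1$. By Lemma~\ref{lem:oldest}, no two of them are adjacent. As $Q/\mcC$ is connected, it is a star centered at $Y$.
\end{proof}

This proves Theorem~\ref{thm:partition}, and with it Theorem~\ref{thm:main}.

\section{Future Work}

The argument suggests two questions.
\begin{enumerate}
    \item What is the optimal distortion for series-parallel graphs? It lies between $8$ \cite{CXKR06} and $4970$. Our bound pays for Lemma~\ref{lem:dist} twice, and it would be interesting to pay only once.
    \item Do graphs of treewidth $k$ have hop partitions with $\tau$ polynomial in $k$? By Theorem~\ref{thm:reduction} this would give distortion polynomial in $k$, whereas \cite{CCL24} gives $2^{O(k\log k)}$. Our analysis does not extend as it stands, because for treewidth $k$ the proof of Lemma~\ref{lem:one} allows $k-1$ old clusters.
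\end{enumerate}

\end{document}
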